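\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\GW}{\mathrm{GW}}

\theoremstyle{plain}
\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{subsection}

\title{Isolated hypersurface singularities, monodromy eigenvalues,
and quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawamoto proved that semi-simplicity of the quantum cohomology ring rules out
$D_4$-configurations of Lagrangian spheres and restricts the isolated
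hypersurface singularities of Fano degenerations to type $A$. We give a short
proof that uses no Floer theory. A forbidden singularity or a
$D_4$-configuration produces a symplectomorphism that has $e^{\pi i/3}$ as an
eigenvalue on homology, but not $e^{2\pi i/3}$. The eigenvector then squares
to zero. In odd complex dimension we obtain a stronger conclusion and need no
hypothesis on the Fano index or the minimal Chern number.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Which singularities can a smooth Fano variety acquire in a degeneration? For
surfaces the question goes back to du Val. In arbitrary dimension, Kawamoto
\cite{Kaw} found an obstruction in the small quantum cohomology ring
$QH(X,\omega)$. If this ring is \emph{semi-simple}, that is, a finite direct
sum of fields, then very few isolated hypersurface singularities can occur.
The hypothesis holds, for instance, for projective spaces, quadrics,
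Grassmannians, and del Pezzo surfaces of degree at least five.

Kawamoto's proof, the only earlier one known to us, is Floer-theoretic. It
attaches idempotents to Lagrangian spheres through the Biran--Membrez cubic
equation \cite{BM} and Sanda's study of the open-closed map \cite{San}. It then
compares Hamiltonian and Lagrangian spectral invariants to show that the
spheres are superheavy. The passage to singularities relies on Arnold's
classification and on Keating's results about Milnor fibers \cite{Kea}.

In this paper we replace these tools by an eigenvalue computation. All that we
need from the theory of holomorphic curves is that the quantum product is
graded commutative and is preserved by symplectomorphisms.

\subsection{Isolated hypersurface singularities and quantum cohomology}

Like the result of \cite{Kaw}, ours has an algebraic and a symplectic form.

\begin{theox}[Algebraic geometry version]\label{AG}
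Let $X$ be a smooth Fano variety of complex dimension $n$ with anti-canonical
form $\omega$, and suppose that $QH(X,\omega)$ is semi-simple. In a
degeneration of $X$ to a Fano variety $X_0$, every isolated hypersurface
singularity of $X_0$ is
\begin{itemize}
\item of type $A_m$ for some $m\geq 1$, when $n$ is even;
\item of type $A_1$, when $n$ is odd.
\end{itemize}
\end{theox}

\begin{theox}[Symplectic topology version]\label{SG}
A closed monotone symplectic manifold $(X,\omega)$ of real dimension $2n$ with
semi-simple $QH(X,\omega)$ contains
\begin{itemize}
\item no $D_4$-configuration of Lagrangian spheres, when $n$ is even;
\item no $A_2$-configuration of Lagrangian spheres, when $n$ is odd.
\end{itemize}
\end{theox}

\begin{remark}
\begin{enumerate}
\item For even $n$ these are \cite[Theorems A and B]{Kaw}. For odd $n$ they
are stronger. There, $A_2$ is not excluded, and $(n+1)/2r\notin\Z$ is assumed,
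with $r$ the Fano index or the minimal Chern number. In particular
Theorem~\ref{AG} covers the case left open in \cite[Remark 1.2.1(3)]{Kaw}.
\item For $n>2$ the same proof treats non-monotone forms, as predicted in
\cite[Conjecture 3.3.1]{Kaw}. See Remark~\ref{generic}.
\item Theorems C and D of \cite{Kaw} are statements about spectral invariants
themselves, and we do not discuss them.
\end{enumerate}
\end{remark}

The ideas that we use have the following antecedents.

\emph{Symmetries of the quantum product.} The Weyl group equivariance of the
quantum product of a del Pezzo surface was exploited by Bayer--Manin
\cite{BaMa} and Seidel \cite{Sei}. Biran--Membrez \cite[Section 1]{BM} use a
Dehn twist to remove a coefficient from their cubic equation.

\emph{Nilpotents from gradings.} The work closest to our method is that of
Galkin--Leung--Li--Xiong \cite{GLLX}. Their Lemma 2.1 finds nilpotents in a
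graded algebra by comparing the dimensions of graded pieces, and our
Lemma~\ref{key} is a variant of its simplest case. They apply it to the
grading by the Fano index, and to a $\Z/2$-grading that comes from the
monodromy of certain hyperplane sections. What we add is that the Coxeter
element of $D_4$, and of $A_2$ in odd dimension, has just the right eigenvalues
for such an argument, and that it is realized by a symplectomorphism of $X$
whenever a forbidden singularity appears.

\emph{Odd cohomology.} That semi-simplicity forbids odd cohomology is well
known, see Hertling--Manin--Teleman \cite{HMT}. The odd case of
Theorem~\ref{SG} follows at once from this.

\subsection{Structure of the paper}

Section~\ref{prelim} lists the standard facts that we quote.
Section~\ref{sec:key} contains the eigenvalue criterion. We apply it to a
product of four Dehn twists in Section~\ref{sec:SG}, and to the monodromy of
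a singular point in Section~\ref{sec:AG}. These two applications are
independent of each other.

\section{Preliminaries}\label{prelim}

Homology has complex coefficients and is identified with cohomology by
Poincar\'e duality. Throughout, we put
\[
\xi:=e^{\pi i/3},\qquad\text{so that}\qquad \xi^2=\xi-1
\quad\text{and}\quad \xi^2\notin\{1,-1,\xi,\bar\xi\}.
\]

\subsection{Semi-simplicity of the quantum cohomology ring}

Let $\Lambda$ be the universal Novikov field over $\C$. The ring
$QH(X,\omega)$ is the space $H_*(X)\otimes_\C\Lambda$ with the graded
commutative product determined by
\begin{equation}\label{product}
(a*b)\cdot c=\sum_{A}\GW_A(a,b,c)\,T^{\omega(A)} .
\end{equation}
Here $\cdot$ is the intersection pairing and $\GW_A$ is the genus zero
three-point Gromov--Witten invariant \cite[Chapters 7 and 11]{MS}. A
symplectomorphism $\phi$ preserves the pairing, the Gromov--Witten invariants
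and the areas $\omega(A)$. Hence
\begin{equation}\label{natural}
\phi_*(a*b)=\phi_*a*\phi_*b .
\end{equation}
We use semi-simplicity only through the fact that $x*x=0$ implies $x=0$ in a
direct sum of fields.

\begin{remark}
It makes no difference if only the even part of $QH(X,\omega)$ is assumed to be
semi-simple \cite[Proposition 1.2]{HMT}. Indeed, for odd classes $a,b$, the
even class $a*b$ squares to zero and so vanishes. Then $a\cdot b=0$, and by
Poincar\'e duality there are no nonzero odd classes.
\end{remark}

\subsection{Degeneration}\label{degen}

\begin{definition}
A degeneration of $X$ to a Fano variety $X_0$ is a flat proper family
$\mathcal X\to\C$ whose fibers $X_t$ are smooth for $t\neq0$, with one of them
isomorphic to $X$, and whose central fiber $X_0$ is Gorenstein with $-K_{X_0}$
ample.
\end{definition}

We use Moser's theorem in the following form. \emph{If $Y_s$, $s\in[0,1]$, is a
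smooth family of closed symplectic submanifolds of $(\C P^N,\omega_\FS)$, then
the diffeomorphism $Y_0\to Y_1$ given by a trivialization of the family is
isotopic to a symplectomorphism.}

Let $X$ be Fano. We pass to a projective family as in \cite[Section 3.3]{Kaw}.
All fibers are Gorenstein, so $-K_{\mathcal X/\C}$ is a line bundle. Since
ampleness is an open condition \cite[Th\'eor\`eme 4.7.1]{EGA}, this bundle is
relatively ample over a Zariski open set $U\subset\C$ that contains $0$ and a
parameter of $X$. A power of it embeds $\mathcal X|_U$ in $\C P^N\times U$. As
$U\setminus\{0\}$ is connected, Moser's theorem shows that \emph{for each
$t\in U\setminus\{0\}$, the fiber $(X_t,\omega_\FS)$ is symplectomorphic to
$(X,\omega)$, up to a constant scaling of the form.} The scaling does not
change the group of symplectomorphisms, and we ignore it.

\subsection{Isolated hypersurface singularities}

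A \emph{configuration} of Lagrangian spheres of a given Dynkin type has one
sphere for each vertex. Spheres at adjacent vertices meet transversally in one
point, and all other pairs are disjoint. For even $n$, the form
$(a,b):=(-1)^{n/2}\,a\cdot b$ satisfies $([L],[L])=2$ for every Lagrangian
sphere $L$. The Dehn twist about $L$ is a symplectomorphism, and it acts on
$H_*(X)$ by the Picard--Lefschetz formula
\begin{equation}\label{PL}
y\longmapsto y-(y,[L])\,[L].
\end{equation}

Let $f\colon(\C^{n+1},0)\to(\C,0)$ have an isolated critical point. Its
\emph{corank} is the dimension of the kernel of its Hessian at $0$. For
$k\in\{1,2\}$ we write $z=(u,v)\in\C^k\times\C^{n+1-k}$ and
\[
q_k(u,v):=u_1^3+\dots+u_k^3+v_1^2+\dots+v_{n+1-k}^2 .
\]
Thus $q_1$ is the $A_2$-singularity and $q_2$ is the $D_4$-singularity. The
next statement follows from the splitting lemma and the determinacy of these
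germs.

\begin{prop}[{\cite[Section I.2.4]{GLS}}]\label{recognize}
\begin{enumerate}
\item The germ $f$ has type $A_1$ if its corank is $0$, and type $A_m$ for some
$m\geq2$ if its corank is $1$.
\item Let $g(u,v)$ be a germ whose $2$-jet is a nondegenerate quadratic form in
$v$ alone. Suppose that the cubic part of $g(u,0)$ is nonzero (for $k=1$), or
has three distinct linear factors (for $k=2$). Then $g$ is right equivalent to
$q_k$.
\end{enumerate}
\end{prop}

\begin{prop}[{Brieskorn--Pham, see \cite[Theorem 9.1]{Mil}}]\label{BP}
The Milnor fiber $F$ of $q_k$ has reduced homology only in degree $n$. The
eigenvalues of the monodromy on $H_n(F)$ are the numbers
$(-1)^{n+1-k}\zeta_1\cdots\zeta_k$, where each $\zeta_j$ runs over the
primitive cube roots of unity.
\end{prop}

When $n+1-k$ is odd, these eigenvalues are $\xi,\bar\xi$ for $k=1$, and
$\xi,\bar\xi,-1,-1$ for $k=2$.

\section{Proofs}

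\subsection{Eigenvalues of symplectomorphisms}\label{sec:key}

\begin{lemma}\label{key}
Let $\phi$ be a symplectomorphism of $(X,\omega)$. If $\xi$ is an eigenvalue of
$\phi_*$ on $H_*(X)$ and $\xi^2$ is not, then $QH(X,\omega)$ is not
semi-simple.
\end{lemma}

\begin{proof}
Take $x\neq0$ with $\phi_*x=\xi x$. By \eqref{natural},
$\phi_*(x*x)=\xi^2\,x*x$. The operator $\phi_*-\xi^2$ is invertible on
$H_*(X)$, hence on $H_*(X)\otimes\Lambda$. Therefore $x*x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{SG}}\label{sec:SG}

\begin{proof}[Proof of Theorem \ref{SG}: case of even $n$]
Suppose that $L_0,L_1,L_2,L_3$ is a $D_4$-configuration with center $L_0$. Put
$a_i=[L_i]$ and $b=a_1+a_2+a_3$, and orient the spheres so that $(a_0,a_j)=-1$
for $j=1,2,3$. Let $\tau_i$ be the Dehn twist about $L_i$, and let
$\phi=\tau_0\tau_1\tau_2\tau_3$. By \eqref{PL}, $\phi_*$ induces the identity
on the quotient of $H_*(X)$ by $W=\mathrm{span}(a_0,\dots,a_3)$, and
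\[
\phi_*a_0=2a_0+b,\qquad \phi_*a_j=-a_0-a_j\quad(j=1,2,3).
\]
The class
\[
x=(1+\xi)\,a_0+b
\]
is nonzero, because $(x,a_1)=1-\xi$. It satisfies
$\phi_*x=(2\xi-1)a_0+\xi b=\xi x$. The space $W$ is spanned by $x$, $\bar x$,
$a_1-a_2$ and $a_2-a_3$, on which $\phi_*$ acts by $\xi$, $\bar\xi$, $-1$ and
$-1$. So $\xi$ is an eigenvalue of $\phi_*$ and $\xi^2$ is not. By
Lemma~\ref{key}, $QH(X,\omega)$ is not semi-simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SG}: case of odd $n$]
If $L,L'$ is an $A_2$-configuration, then $[L]\cdot[L']=\pm1$, so $[L]\neq0$.
This class has odd degree, so $[L]*[L]=0$, and $QH(X,\omega)$ is not
semi-simple.
\end{proof}

\subsection{Proof of Theorem \ref{AG}}\label{sec:AG}

The monodromy of the given degeneration is of no use to us, since a base change
can make it trivial on homology. Instead, we change the equations of a smooth
fiber inside a small ball. The result is a symplectic submanifold of $\C P^N$,
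which is all that Lemma~\ref{key} requires.

\begin{proof}[Proof of Theorem \ref{AG}]
Let $k=2$ if $n$ is even and $k=1$ if $n$ is odd, so that $n+1-k$ is odd. Let
$p\in X_0$ be an isolated hypersurface singularity with equation $f$. By
Proposition~\ref{recognize}(1), it suffices to show that $f$ has corank less
than $k$. We assume that the corank is at least $k$ and construct a
symplectomorphism as in Lemma~\ref{key}.

\medskip
\emph{Changing the equations.} Embed the family as in Section~\ref{degen}.
Choose holomorphic coordinates $(z,w)\in\C^{n+1}\times\C^{N-n-1}$ on $\C P^N$,
centered at $p$, in which the ideal of $X_0$ is generated by the components of
$\Phi_0=(f(z),w)$. By flatness and Nakayama's lemma, these generators lift to
generators of the ideal of $\mathcal X$. So for small $t$, the fiber $X_t$ is
cut out near $p$ by a holomorphic map $\Phi_t$ to $\C^{N-n}$ that depends
holomorphically on $t$.

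Write $B_r$ for the closed coordinate ball of radius $r$. After rescaling, the
above holds on a neighborhood of $B_3$, and $p$ is the only singular point of
$X_0$ in $B_3$. Then $\Phi_0$ has the following property, which is open in the
$C^1$-topology:
\begin{equation}\label{shell}
\parbox{0.78\textwidth}{at each zero in the compact shell
$\overline{B_2\setminus B_1}$, the differential is surjective and its kernel is
$\omega_\FS$-symplectic.}
\end{equation}
Fix a smooth function $\rho$ that equals $1$ near $B_1$ and is supported in the
interior of $B_2$. Let $\mathcal U$ be the convex set of holomorphic maps
$\Psi$ from a neighborhood of $B_3$ to $\C^{N-n}$ with
$\sup_{B_3}|\Psi-\Phi_0|<\varepsilon$. By the Cauchy estimates we can take
$\varepsilon$ so small that $(1-\rho)\Psi'+\rho\Psi$ satisfies \eqref{shell}
for all $\Psi,\Psi'\in\mathcal U$. Fix a small $t\neq0$ with
$\Phi_t\in\mathcal U$, and for $\Psi\in\mathcal U$ define
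\[
Y(\Psi):=(X_t\setminus B_2)\ \cup\
\{\,y\in B_2:\ ((1-\rho)\Phi_t+\rho\Psi)(y)=0\,\}.
\]
Call $\Psi$ \emph{regular} if $d\Psi$ is surjective at every zero of $\Psi$ in
$B_1$. For example, $\Phi_t$ is regular and $Y(\Phi_t)=X_t$. For regular
$\Psi$, the set $Y(\Psi)$ is a closed symplectic submanifold of $\C P^N$: it is
a complex submanifold away from the shell, and \eqref{shell} applies on the
shell.

\begin{claim}\label{same}
If $\Psi$ is regular, then $Y(\Psi)$ is symplectomorphic to $X_t$, and hence to
$(X,\omega)$.
\end{claim}

To see this, let $\Psi_s=(1-s)\Phi_t+s\Psi$, where $s$ lies in the convex open
set $S=\{s\in\C:\Psi_s\in\mathcal U\}$. Consider the pairs
$(y,s)\in\operatorname{int}B_2\times S$ such that $\Psi_s(y)=0$ and
$d\Psi_s(y)$ is not surjective. They form an analytic set. It lies in
$B_1\times S$, because $\Psi_s$ itself satisfies \eqref{shell}, and so it is
proper over $S$. By Remmert's proper mapping theorem its image in $S$ is
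analytic. The image misses $0$ and $1$, so it is discrete, and we can join $0$
to $1$ by a smooth path along which $\Psi_s$ is regular. Moser's theorem now
gives the claim.

\medskip
\emph{Choosing the singularity.} Take linear coordinates
$z=(u,v)\in\C^k\times\C^{n+1-k}$ such that the $u$-space lies in the kernel of
the Hessian of $f$. The $2$-jet of $f$ then depends only on $v$. Let $V$ be the
space of polynomials $C(u)+Q(v)$, with $C$ a cubic form and $Q$ a quadratic
form. The elements of $V$ have no common zero other than $0$, so
$(z,h)\mapsto f(z)+h(z)$ is a submersion where $z\neq0$. By Sard's theorem, for
almost every $h\in V$ the hypersurface $f+h=0$ is nonsingular away from $0$.
Also, Proposition~\ref{recognize}(2) applies to $f+h$ for all $h$ outside a
proper algebraic subset of $V$. Taking $h$ small and generic, we obtain
$g=f+h$ such that
\begin{itemize}
\item $(g(z),w)$ belongs to $\mathcal U$;
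\item $0$ is the only critical point of $g$ on $\{g=0,\ |z|\leq 2\}$;
\item the germ of $g$ at $0$ is right equivalent to $q_k$.
\end{itemize}

\medskip
\emph{The monodromy.} Let $\eta>0$ be small, and put $Y_c=Y((g-c,w))$ for
$c\in\C$ with $|c|\leq\eta$. The projection $\{(y,c):y\in Y_c\}\to\{|c|\leq\eta\}$
is proper and has a single critical point, $(p,0)$, near which it is the
function $g$. By Ehresmann's theorem the family is trivial outside a Milnor
ball of $g$. So its monodromy around $|c|=\eta$ is represented by a
diffeomorphism $\phi$ of $Y:=Y_\eta$ that is the Milnor monodromy on a copy
$F\subset Y$ of the Milnor fiber of $q_k$, and is the identity outside the
interior of $F$. In the equivariant long exact sequence
\begin{equation}\label{les}
\cdots\to H_{j+1}(Y,F)\to H_j(F)\to H_j(Y)\to H_j(Y,F)\to\cdots,
\end{equation}
$\phi_*$ acts trivially on the relative groups, by excision. Hence $\phi_*$ has
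the same eigenvalues on $H_*(Y)$ as on $H_*(F)$, apart from $1$. By
Proposition~\ref{BP}, $\xi$ is among them and $\xi^2$ is not.

The $Y_c$ with $|c|=\eta$ form a loop of symplectic submanifolds, so $\phi$ is
isotopic to a symplectomorphism of $Y$ by Moser's theorem. By Claim~\ref{same}
we may regard it as a symplectomorphism of $(X,\omega)$. Lemma~\ref{key} then
shows that $QH(X,\omega)$ is not semi-simple, a contradiction.
\end{proof}

\begin{remark}\label{generic}
Let $n>2$, and let $\omega'$ be any symplectic form that is deformation
equivalent to $\omega$, for example any K\"ahler form on $X$. Since
$H_2(F)=0$, the sequence \eqref{les} shows that $\phi_*$ is the identity on
$H_2(X)$, so $\omega'(\phi_*A)=\omega'(A)$ for all $A$. The Gromov--Witten
invariants of $\omega'$ and $\omega$ agree, so by \eqref{product} the map
$\phi_*$ also preserves the product of $QH(X,\omega')$. The proof of
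Lemma~\ref{key} applies unchanged. Thus Theorem~\ref{AG} holds as soon as
$QH(X,\omega')$ is semi-simple for one such $\omega'$. This proves
\cite[Conjecture 3.3.1]{Kaw}, with the generic form there understood to lie in
the deformation class of the anti-canonical form.
\end{remark}

\end{document}
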